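# The h-principle for complete minimal surfaces of fixed total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete minimal surfaces in $\mathbb R^3$ of finite total curvature, with given conformal type and given multiplicities of the ends, form a finite-dimensional moduli space. We determine its homotopy type in a range that grows linearly with the total curvature. Above an explicit threshold, we classify its components, with fixed or varying conformal structure, and we deform every such surface to the real part of a null curve without changing its total curvature. We also solve a problem of Alarcón, Forstnerič and Lárusson on the space of all complete minimal surfaces of finite total curvature in $\mathbb R^n$.

## 1. Introduction

### Previous results

Alarcón and Forstnerič [AF] proved that every conformal minimal immersion of an open Riemann surface $M$ in $\mathbb R^3$ is isotopic to the real part of a holomorphic null curve. They asked for the homotopy classification of such immersions. Forstnerič and Lárusson [FL] showed that the space of nonflat conformal minimal immersions $M\to\mathbb R^n$ is weakly equivalent to the space of continuous maps from $M$ to the punctured null quadric. Alarcón and Lárusson [AL] proved the same for complete immersions.

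For complete surfaces of finite total curvature, the best result is due to Alarcón, Forstnerič and Lárusson [AFL]. They showed that the space of all nonflat ones on $M$ is weakly equivalent to its subspace of zero flux, and to the space of nowhere vanishing algebraic null 1-forms. They left open the homotopy type of these spaces, and even their path components.

All these spaces are infinite-dimensional. The proofs use Runge approximation, which gives no control of the total curvature. Fixing the total curvature leads to the classical finite-dimensional moduli spaces. For these there are existence theorems [Pi, Lo], local structure theorems [PR], and descriptions in special cases [KS]. I know of no previous general result on their components or homotopy groups.

### New results

Let $X$ be a compact Riemann surface of genus $g$, let $E=\{p_1,\dots,p_r\}\subset X$ with $r\ge1$, and put
$$M=X\setminus E,\qquad \ell=b_1(M)=2g+r-1 .$$
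Let $u:M\to\mathbb R^3$ be a complete conformal minimal immersion of finite total curvature. Then $\varphi=2\partial u$ is meromorphic on $X$, with a pole of some order $m_j\ge2$ at $p_j$; see [Os]. The end at $p_j$ has multiplicity $m_j-1$. The total curvature is $-4\pi d$, where
$$D=\sum m_jp_j,\qquad 2d=2g-2+\deg D .$$

Fix any divisor $D=\sum m_jp_j$ of even degree with all $m_j\geq2$, and let $K$ be the canonical bundle of $X$. Define:

- $\Gamma(X,D)$, the space of **continuous** nowhere vanishing sections $\varphi$ of $K(D)\otimes\mathbb C^3$ with $\varphi_1^2+\varphi_2^2+\varphi_3^2=0$;
- $\mathcal M(X,D)$, the subspace of **holomorphic** sections whose class $[\varphi]\in H^1(M;\mathbb C^3)$ has zero real part;
- $\mathcal N(X,D)$, the subspace of $\mathcal M(X,D)$ where $[\varphi]=0$.

Thus $\mathcal M(X,D)$ is the moduli space, modulo translations, of complete conformal minimal immersions of $M$ with pole divisor $D$. All of them have total curvature $-4\pi d$. The flux is $\operatorname{Im}[\varphi]$, so $\mathcal N(X,D)$ consists of the real parts of null curves. We shall see that $\Gamma(X,D)\simeq\operatorname{Map}(X,SO(3))$.

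For $k\geq1$, a map is *$k$-connected* if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$, for all base points.

**Theorem A.** *Let $k\ge1$ and suppose that*
$$d\ \ge\ 6r(4\ell+k+1).$$
*Then the inclusions of $\mathcal M(X,D)$ and $\mathcal N(X,D)$ in $\Gamma(X,D)$ are $k$-connected.*

*The same holds for the subspace of $\mathcal M(X,D)$ with any prescribed flux that vanishes around each end with $m_j<3(4\ell+k+1)$.*

No genericity of $X$ or $E$ is assumed.

**Corollary B.** *Suppose that $d\ge12r(2\ell+1)$.*

1. *$\mathcal M(X,D)$ has exactly $2^{2g}$ path components. Two of its surfaces lie in the same component if and only if they are regularly homotopic as smooth immersions of $M$.*
2. *Every surface in $\mathcal M(X,D)$ is isotopic to the real part of an algebraic null curve through complete minimal surfaces with the same conformal structure, end multiplicities and total curvature.*
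3. *If $k$ is as in Theorem A and $1\le i<k$, then every component has*
$$\pi_i\cong\pi_i(SO(3))\oplus\pi_{i+1}(S^3)^{2g}\oplus\pi_{i+2}(S^3).$$
*In particular, $\pi_1\cong\mathbb Z/2\oplus\mathbb Z$ when $k\ge2$.*

Now let the conformal structure vary. Let $\mathfrak M_g(m_1,\dots,m_r)$ be the space of isomorphism classes of tuples $(X,p_1,\dots,p_r,\varphi)$ with $\varphi\in\mathcal M(X,D)$. It is topologized as a quotient of the corresponding family over Teichmüller space.

**Theorem C.** *Suppose that $d\ge12r(2\ell+1)$. If $g\ge1$ and all $m_j$ are even, then $\mathfrak M_g(m_1,\dots,m_r)$ has exactly two path components, distinguished by the parity of the spin structure. Otherwise it is nonempty and path connected.*

Finally, a separate and softer argument solves the problem left open in [AFL].

**Theorem D.** *Let $n\ge3$. The inclusion of the space of complete nonflat conformal minimal immersions $M\to\mathbb R^n$ of finite total curvature into the space of all nonflat conformal minimal immersions is a weak homotopy equivalence in the compact-open topology.*

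Some threshold in Theorem A is necessary. For the divisor of the catenoid, $\mathcal M\neq\emptyset=\mathcal N$. Moreover, $d$ is the degree of the Gauss map, so on a general curve the threshold must grow at least linearly in $g$. For fixed $r$ our threshold has this order; the constants are not optimized. The hypothesis allows embedded ends, but it forces at least one end of high multiplicity.

### Method

In the spinor representation [KS], the periods are quadratic forms in a pair of sections of a line bundle. After we freeze the jets at the ends of low order, every nonzero combination of the remaining period forms has large rank (§3). We then make three comparisons:

- holomorphic spinors with continuous ones (§4);
- regular solutions of the period equations with all holomorphic spinors (§5);
- regular solutions with all solutions (§6).

A Lefschetz theorem takes the place of Runge approximation and convex integration.

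## 2. Topological tools

We often use the following fact: if $f$ and $h\circ f$ are $k$-connected, then so is $h$.

A map is a *microfibration* if homotopies of discs can be lifted for a short time, starting from any initial lift. Submersions and Serre fibrations are microfibrations, and so are their restrictions over arbitrary subsets of the base. For a finite CW pair, a lift over the subcomplex extends to a neighbourhood of it. A microfibration with $(k-1)$-connected fibres is $k$-connected [GRW, Proposition 2.6, after M. Weiss]. We need the following standard consequence.

**Lemma 1.** *Let $\mathcal E\to\Lambda$ and $\mathcal E'\to\Lambda$ be microfibrations. If a map $f:\mathcal E\to\mathcal E'$ over $\Lambda$ is $k$-connected on every fibre, then it is $k$-connected.*

*Proof.* Let $\mathcal F$ be the space of pairs $(e,\gamma)$, where $\gamma$ is a path in a fibre of $\mathcal E'$ starting at $f(e)$. It deformation retracts to $\mathcal E$. The fibres of the endpoint map $\mathcal F\to\mathcal E'$ are the homotopy fibres of the fibrewise maps, so they are $(k-1)$-connected.

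It remains to see that the endpoint map is a microfibration. Take a disc of pairs $(e,\gamma)$ and a homotopy of their endpoints. Project this homotopy to $\Lambda$ and lift it for a short time to $\mathcal E$, starting at $e$. This prescribes both ends of the required paths, and the whole paths at time zero. The extension property of $\mathcal E'\to\Lambda$ fills in the paths for a short time. ∎

**Lemma 2.** *Let $\mathcal E\to G$ be a submersion onto a compact manifold, with $k$-connected fibres. There is a compact set $\mathcal K\subset\mathcal E$ such that every map to $G$ from a locally finite polyhedron of dimension at most $k+1$ lifts into $\mathcal K$.*

*Proof.* We construct compact sets $\emptyset=\mathcal K_{-1}\subset\mathcal K_0\subset\dots\subset\mathcal K_{k+1}$ and open covers $\mathcal U_i$ of $G$ with the following property. For a map from an $i$-disc into a member of $\mathcal U_i$, every lift of the boundary into $\mathcal K_{i-1}$ extends to a lift of the disc into $\mathcal K_i$.

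Given $\xi\in G$, choose a nonempty compact polyhedron $Q$ in the fibre $\mathcal E_\xi$ whose interior contains $\mathcal K_{i-1}\cap\mathcal E_\xi$. Its $(i-1)$-skeleton is nullhomotopic in $\mathcal E_\xi$. Hence there is a compact set $Q'\supset Q$ in $\mathcal E_\xi$ in which every map $S^{i-1}\to Q$ extends over the disc.

Near $Q'$ the submersion is a product over a compact neighbourhood $O$ of $\xi$. If $O$ is small, the part of $\mathcal K_{i-1}$ over $O$ lies in $Q\times O$. Take for $\mathcal U_i$ a finite cover by interiors of such sets $O$, and for $\mathcal K_i$ the union of the corresponding sets $Q'\times O$.

Now subdivide the given polyhedron finely and lift skeleton by skeleton. ∎

We use the Lefschetz theorem for quasi-projective varieties [HL], [GM, Part II, §1.2]: *if $Y\subset\mathbb P^N$ is smooth, locally closed and of pure dimension $y$, and $W$ is a generic linear subspace of codimension $c<y$, then $Y\cap W\to Y$ is $(y-c)$-connected.*

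Let $\hat\Delta\subsetneq\mathbb C^{N+1}$ be a closed algebraic cone, with projectivization $\Delta$. Let $F=(F_1,\dots,F_b)$ be homogeneous polynomials of the same positive degree. Consider the values at a point $x$ of the local holomorphic vector fields whose flows preserve $\hat\Delta$. Call $x$ *good* if $dF_x$ maps these values onto $\mathbb C^b$.

**Lemma 3.** *Let $k\ge1$ and $b+k\le N$. Suppose that every zero of $F$ outside some closed algebraic cone of codimension greater than $b+k$ in $\mathbb C^{N+1}$ is good. Let $Z^\circ\subset\mathbb P^N\setminus\Delta$ be the set where $F=0$ and $dF$ has rank $b$. Then $Z^\circ\to\mathbb P^N\setminus\Delta$ is $k$-connected.*

*Proof.* The canonical Whitney stratification of $(\mathbb C^{N+1}\setminus0,\hat\Delta\setminus 0)$ is invariant under local biholomorphisms preserving $\hat\Delta$; see [Te]. So it descends to $\mathbb P^N$, and at a good zero the restriction of $F$ to the stratum is a submersion.

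Let $W$ be a generic projective subspace of dimension $b+k$. It misses the exceptional set. By Bertini's theorem it is transverse to the strata, and to the good part of $\{F=0\}$ in each stratum. Hence $F|_W$ vanishes transversally on every stratum of $W$.

The $b$-tuples of forms on $W$ of the given degree with this transversality property form a connected Zariski open set. By Thom's first isotopy lemma, the topological type of the pair
$$\bigl(W\setminus\Delta,\ \{F=0\}\cap W\setminus\Delta\bigr)$$
is constant on that set. The Lefschetz theorem, applied in a Veronese embedding to a generic tuple, therefore shows that $Z^\circ\cap W\to W\setminus\Delta$ is $k$-connected.

By the same theorem, $W\setminus\Delta\to\mathbb P^N\setminus\Delta$ and $Z^\circ\cap W\to Z^\circ$ are $k$-connected. The lemma follows. ∎

The next statement is essentially Hattori's theorem [Ha].

**Lemma 4.** *Let $A$ be a finite-dimensional complex affine space and let $n\ge2$. Let $f:A\to\mathbb C^N$ be an affine map, any $n$ or fewer components of which are jointly surjective. Then $f^{-1}((\mathbb C^*)^N)\to(\mathbb C^*)^N$ is $(n-1)$-connected.*

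*Proof.* We may replace $A$ by its image, of codimension $b$ say, and assume $N>n$. Let $F$ consist of the homogenized linear equations of $A$, and let $\hat\Delta$ be the union of the $N+1$ coordinate hyperplanes. Any $n$ homogeneous coordinates are independent on $\{F=0\}$. So a zero of $F$ is good if fewer than $n$ of its coordinates vanish. The remaining zeros have codimension $b+n$. Apply Lemma 3. ∎

## 3. Spinors and the rank of the period forms

### Spinors

For a holomorphic line bundle $L$ with $L^2\cong K(D)$, the formula
$$\Phi(s_1,s_2)=\bigl(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ 2s_1s_2\bigr)$$
defines a fibrewise double covering from $(L\oplus L)\setminus0$ onto the bundle of nonzero null vectors in $K(D)\otimes\mathbb C^3$.

The obstruction to lifting $\varphi\in\Gamma(X,D)$ lies in $H^1(X;\mathbb Z/2)$. Twisting $L$ by an element of this group changes the obstruction by that element. So $\varphi$ lifts for exactly one of the $2^{2g}$ square roots $L$, and the lift is unique up to sign. The lift is holomorphic if and only if $\varphi$ is.

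Let $\Gamma_L$ be the space of continuous nowhere vanishing sections of $L\oplus L$. It is nonempty and path connected, because $S^3$ is 2-connected. Hence
$$\Gamma(X,D)=\bigsqcup_L\Gamma_L/\{\pm1\}\tag{1}$$
is the decomposition into components.

The group $\mathbb R_{>0}\times SO(3)$ acts simply transitively on nonzero null vectors. Thus $\Gamma(X,D)$ is the nonempty space of sections of a principal bundle, and
$$\Gamma(X,D)\simeq\operatorname{Map}(X,SO(3)).\tag{2}$$

### Freezing the ends of low order

Through the proof of Theorem A, fix $L$, which has degree $d$, and put
$$\mu=3(4\ell+k+1).$$
Then $d\ge2r\mu$ and $\mu\ge4g+r$.

Let $E_0=\{p_j:m_j<\mu\}$ and $E_1=E\setminus E_0$, and split $D=D_0+D_1$ accordingly. Since $d\geq 2r\mu$, the set $E_1$ is nonempty. Therefore $\deg D_0\le(r-1)\mu$. Put
$$L'=L(-D_0),\qquad H=H^0(L'),\qquad T=H\oplus H,\qquad V=H^0(L)\oplus H^0(L).$$
We have $\deg L'\ge2\mu\ge\mu+2g$. By Riemann–Roch, $H^1(L')=0$, $\dim H\ge\mu+g+1$, and
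$$H\to H^0(L'|_C)\ \text{ is onto for every effective divisor } C \text{ with }\deg C\le\mu.\tag{3}$$
Write $T_C=H^0(L'(-C))^{\oplus2}\subset T$.

Let $M_1=X\setminus E_1$. We identify $H^1(M_1;\mathbb C^3)$ with the classes on $M$ that have zero periods around $E_0$. We write this space as $\mathbb C^b$, where $b\le3\ell$. Then
$$\mu\ge4b+3k+3.\tag{4}$$

The period map
$$P:V\to H^1(M;\mathbb C^3),\qquad P(s)=[\Phi(s)],$$
is quadratic. Let $B$ be its symmetric bilinear form. For $s\in V$ and $v\in T$, the products $s_iv_j$ have no poles on $E_0$. Hence $B(V,T)\subset\mathbb C^b$.

**Lemma 5.** *Let $\lambda$ be a nonzero linear functional on $\mathbb C^b$, and let $C$ be an effective divisor, possibly zero. The bilinear form $\lambda\circ B$ on $T\times T_C$ has rank at least $\mu-\deg C$.*

*Proof.* There are functionals $\gamma_1,\gamma_2,\gamma_3$ on $H^1(M_1;\mathbb C)$, not all zero, such that
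$$\lambda B(s,v)=\gamma_1[s_1v_1]+\gamma_2[s_2v_2]+\gamma_3[s_1v_2+s_2v_1].$$
Looking at one block, it suffices to prove the following: if the form $(s,v)\mapsto\gamma[sv]$ on $H\times H$ has rank less than $\mu$, then $\gamma=0$.

Let $R\subset H$ be the radical of this form. Then $\dim R\ge g+2$. By (3), the base divisor $C_0$ of $R\subset H^0(L')$ has degree less than $\mu$.

Green's $H^0$ lemma [Gr, Theorem 4.e.1] states that, for line bundles $L_1,L_2$ on a curve and a base point free subspace $R\subset H^0(L_1)$, the multiplication map
$$R\otimes H^0(L_2)\to H^0(L_1\otimes L_2)$$
is onto if $h^1(L_2\otimes L_1^{-1})\le\dim R-2$. It applies to $L_1=L'(-C_0)$ and $L_2=L'$, because $h^1(\mathcal O(C_0))\le g$. So $\gamma$ kills the class of every form in $H^0(K(D_1-D_0-C_0))$.

We show that these forms represent all of $H^1(M_1;\mathbb C)$. Write
$$D_1-D_0-C_0=D'-C',$$
with $D'$ supported on $E_1$ and $C'$ effective and supported on $M_1$. Since $\deg C_0<\mu$, we have $D'\ge E_1$. Also
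$$\deg(D'-E_1-2C')\ \ge\ 2d-2g-r-3\deg D_0-2\mu\ \ge\ (r+1)\mu-2g-r\ \ge\ 2g.\tag{5}$$

The space $H^0(K(D'))$ has dimension $\deg D'+g-1$. Its exact forms are the $df$ with $f\in H^0(\mathcal O(D'-E_1))$. By (5), they form a subspace of dimension $\deg D'-|E_1|-g$. The quotient has dimension $2g+|E_1|-1=b_1(M_1)$. Thus every class is represented by some $\omega\in H^0(K(D'))$.

By (5) again, some $f\in H^0(\mathcal O(D'-E_1))$ agrees along $2C'$ with local primitives of $\omega$. Then $\omega-df\in H^0(K(D'-C'))$ represents the same class. Hence $\gamma=0$. ∎

### The map to jets and periods

Let $U=V\cap\Gamma_L$, an open subset of $V$. Let $J\subset H^0(L|_{D_0})^{\oplus2}$ be the set of jets whose value at each point of $E_0$ is nonzero. If $E_0=\emptyset$, then $J$ is a point.

For $a\in J$, the set $V_a=\{s\in V:s|_{D_0}=a\}$ is a translate of $T$, because $H^1(L')=0$. Put
$$U_a=U\cap V_a,\qquad\Gamma_a=\{\sigma\in\Gamma_L:\sigma(p)=a(p)\text{ for all }p\in E_0\}.$$

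The residue of $\Phi(s)$ at $p\in E_0$ depends only on $a=s|_{D_0}$. Let $Y$ be the set of pairs $(a,y)\in J\times H^1(M;\mathbb C^3)$ such that the period of $y$ around each $p\in E_0$ is $2\pi i\operatorname{Res}_p\Phi(a)$. Since $E_1\neq\emptyset$, this is a trivial affine bundle over $J$ with fibre $\mathbb C^b$. Define
$$\Pi:U\to Y,\qquad\Pi(s)=(s|_{D_0},P(s)).$$
Call $s$ *regular* if $dP_s(T)=\mathbb C^b$. The regular points form an open set $U^{\rm reg}$, on which $\Pi$ is a submersion.

## 4. Holomorphic and continuous spinors

The next result is a variant of Segal's theorem [Se]. In positive genus Segal's theorem concerns homology, whereas we need homotopy groups and prescribed jets. We change one component at a time, in the spirit of the Gromov–Eliashberg method of removing singularities.

**Proposition 6.** *For every $a\in J$, the inclusion $U_a\to\Gamma_a$ is $k$-connected.*

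*Proof.* Write $V_a=A_1\times A_2$, where each $A_i$ is a translate of $H$. Let $W_i\supset A_i$ be any finite-dimensional complex affine space of real-analytic sections of $L$ having the prescribed values on $E_0$. Let $U(W_1,W_2)$ be the open subset of $W_1\times W_2$ consisting of pairs with no common zero. We claim that
$$U(A_1,W_2)\to U(W_1,W_2)\quad\text{is $k$-connected.}\tag{6}$$

Put $n=k+2$. By (3), evaluation at any $n$ distinct points of $X\setminus E_0$ is surjective on $A_i$, and hence on $W_i$.

Let $\Sigma\subset W_2$ be the subanalytic set of sections with infinitely many zeros. Consider the tuples $(w,x_1,\dots,x_n)$, where $w\in W_2$ and the $x_i$ are distinct zeros of $w$ outside $E_0$. They form a manifold of real dimension $\dim_{\mathbb R}W_2$. An infinite compact real-analytic set has positive dimension, so the fibres of this manifold over $\Sigma$ have dimension at least $n$. Hence $\Sigma$, and therefore $\overline\Sigma$, has real codimension at least $k+2$.

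By general position, deleting the preimages of $\overline\Sigma$ from the two spaces in (6) does not change $\pi_i$ for $i\le k$. Both remaining spaces project submersively to $W_2\setminus\overline\Sigma$.

Let $w\notin\overline\Sigma$, and let $x_1,\dots,x_N$ be its zeros outside $E_0$. Zeros on $E_0$ impose no condition, since $a(p)\ne0$. The two fibres over $w$ consist of the elements of $A_1$, respectively $W_1$, that are nonzero at every $x_i$. By Lemma 4, both map to $(\mathbb C^*)^N$ by $(k+1)$-connected evaluation maps. So their inclusion is $k$-connected. Lemma 1 now proves (6).

By symmetry, $U_a=U(A_1,A_2)\to U(A_1,W_2)$ is also $k$-connected. Therefore $U_a\to U(W_1,W_2)$ is $k$-connected.

Finally, take a map $(\mathbb D^i,\partial\mathbb D^i)\to(\Gamma_a,U_a)$, where $\mathbb D^i$ is a closed disc of dimension $i\le k$. Triangulate the disc finely. At interior vertices, approximate the sections by real-analytic ones with the same values on $E_0$. Keep the sections at boundary vertices, and interpolate linearly. The straight-line homotopy to this new map is a homotopy of pairs. The new map takes values in some $U(W_1,W_2)$, so it can be deformed into $U_a$. ∎

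## 5. The period equations

**Proposition 7.** *For every $(a,y)\in Y$, the inclusion $\Pi^{-1}(a,y)\cap U^{\rm reg}\to U_a$ is $k$-connected.*

*Proof.* Fix $s^0\in V_a$. For $x=(t,h)\in\mathbb C\oplus T$, put
$$s_x=ts^0+h,\qquad F(x)=P(s_x)-t^2y\in\mathbb C^b.$$
Let $\hat\Delta$ be the set of $x$ such that $t=0$ or $s_x$ has a zero on $X$. This is a closed algebraic cone, and
$$\mathbb P(\mathbb C\oplus T)\setminus\Delta=U_a.$$
By Euler's identity, the set $Z^\circ$ of Lemma 3 is $\Pi^{-1}(a,y)\cap U^{\rm reg}$. Put $\nu=b+k+1$. It suffices to show that all points outside a closed algebraic cone of codimension at least $\nu$ are good.

**Step 1: a divisor attached to $x$.** Let $q\in X$, and let $z$ be a local coordinate centred at $q$. We define local functions $f_1,f_2$, depending linearly on $x$, and a multiplicity $C_x(q)\in\{0,1,\dots,\infty\}$.

- If $q\notin E_0$, write $s_x=(f_1,f_2)$ in a local frame of $L$. Put $C_x(q)=\min(\operatorname{ord}_qf_1,\operatorname{ord}_qf_2)$.
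- If $q=p_j\in E_0$, choose a local holomorphic frame of $L\oplus L$ in which $s^0=(1,0)$. Write $s_x=(t+z^{m_j}f_1,\ z^{m_j}f_2)$, and put $C_x(q)=\operatorname{ord}_qf_2$.

Let $\Sigma_1$ be the set of $x$ with $\deg C_x\ge\nu$, including infinite degree. Consider an effective divisor $C$ of degree $\nu$ whose part outside $E_0$ has degree $\nu_1$. By (3), the inequality $C_x\ge C$ imposes $2\nu_1+(\nu-\nu_1)$ independent linear conditions on $x$. Such divisors depend on $\nu_1$ parameters. Hence
$$\operatorname{codim}\Sigma_1\ge\nu.$$

**Step 2: directions preserving $\hat\Delta$.** Let $x\notin\Sigma_1$ and $C=C_x$. We show that every vector $(0,v)$ with $v\in T_C$ is the value at $x$ of a local holomorphic vector field whose flow preserves $\hat\Delta$.

For $q$ in the support of $C$, put $c=C(q)$. We may assume $\operatorname{ord}_qf_2=c$ at $x$, after interchanging the two components if necessary when $q\notin E_0$. For $x'=(t',h')$ near $x$, Weierstrass preparation and division give
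$$f_2=e_qw_q,\qquad f_1=Q_qw_q+\rho_q.$$
Here $e_q$ is a unit, $w_q$ is a monic polynomial in $z$ of degree $c$, and $\rho_q$ is a polynomial of degree less than $c$. Define the holomorphic map
$$\pi(x')=\bigl(t',(w_q,\rho_q)_q\bigr)\in\mathbb C^{1+2\deg C}.$$

For $x'$ near $x$, all zeros of $s_{x'}$ lie near $E_0\cup\operatorname{supp}C$. If $t'\ne0$, there are none near a point of $E_0\setminus\operatorname{supp}C$. Therefore $x'\in\hat\Delta$ if and only if one of the following holds:

- $t'=0$;
- $w_q$ and $\rho_q$ have a common root, for some $q\in\operatorname{supp}C\setminus E_0$;
- $w_q$ and $t'+z^{m_j}\rho_q$ have a common root, for some $q=p_j\in\operatorname{supp}C\cap E_0$.

So $\hat\Delta$ is locally a union of fibres of $\pi$.

At $x$ we have $w_q=z^c$. Differentiating the two Weierstrass identities shows that the variations of $w_q$ and $\rho_q$ both vanish exactly when those of $f_1$ and $f_2$ are both divisible by $z^c$. Thus
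$$\ker d\pi_x=0\oplus T_C.$$
By (3), this kernel has codimension $1+2\deg C$. Hence $\pi$ is a submersion at $x$, and the vector fields tangent to its fibres prove the claim.

**Step 3: these directions control the periods.** For $v\in T$ we have $dF_x(0,v)=2B(s_x,v)$. Let $\Sigma_2$ be the set of $x$ such that
$$\lambda B(s_x,T_C)=0$$
for some nonzero functional $\lambda$ on $\mathbb C^b$ and some effective divisor $C$ of degree $\nu$.

By Lemma 5, each pair $([\lambda],C)$ defines a linear subspace of codimension at least $\mu-\nu$. These pairs depend on $b-1+\nu$ parameters. Using (4), we get
$$\operatorname{codim}\Sigma_2\ \ge\ \mu-2\nu-b+1\ \ge\ \nu.$$

If $x\notin\Sigma_1\cup\Sigma_2$, enlarge $C_x$ to an effective divisor of degree $\nu$. It follows that $dF_x(0\oplus T_{C_x})=\mathbb C^b$. By Step 2, $x$ is good. The cones $\Sigma_1,\Sigma_2$ are constructible, so their closures have the same codimensions. Lemma 3 applies. ∎

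## 6. Singular solutions

The moduli spaces may be singular, so general position does not allow us to discard the nonregular points. We use instead that $P$ is exactly quadratic.

**Proposition 8.** *For every subset $\Lambda\subset Y$, the inclusion $\Pi^{-1}(\Lambda)\cap U^{\rm reg}\to\Pi^{-1}(\Lambda)$ is $k$-connected.*

*Proof.* We may assume $b>0$. By Lemma 5, the $b$ components of $P|_T$ are linearly independent. Let $\mathcal P$ be the space of polynomials on $T$ spanned by these components and the linear forms. Let $G$ be the Grassmannian of $b$-dimensional subspaces of $\mathcal P$.

For $\xi\in G$, let $\mathcal E_\xi\subset T$ be the set of common zeros of $\xi$ at which the differentials of a basis of $\xi$ are independent. These sets are the fibres of a submersion $\mathcal E\to G$, with $\mathcal E\subset G\times T$.

*Each $\mathcal E_\xi$ is $k$-connected.* Let $i=\dim(\xi\cap T^*)$, and let $T'\subset T$ be the common kernel of these linear forms. If $i=b$, then $\mathcal E_\xi=T'$.

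Otherwise, $\mathcal E_\xi$ is the regular zero set in $T'$ of $b-i$ polynomials. By Lemma 5, every nonzero combination of their quadratic parts has rank at least $\mu-2i$ on $T'$. Homogenize them with a variable $t$, and take $\hat\Delta=\{t=0\}$. Translations in $T'$ preserve $\hat\Delta$. So at a point that is not good, some nonzero combination of the equations has zero derivative along $T'$. Such points form a cone of codimension at least
$$(\mu-2i)-(b-i-1)\ >\ (b-i)+(k+1),$$
by (4). Lemma 3 shows that $\mathcal E_\xi\to T'$ is $(k+1)$-connected, which proves the claim.

Now let $s:\mathbb D^j\to\Pi^{-1}(\Lambda)$ be continuous, with $j\le k$. For $(\alpha,\tau)\in\mathbb D^j\times(0,1]$, the components of
$$v\longmapsto P(s(\alpha)+\tau v)-P(s(\alpha))=2\tau B(s(\alpha),v)+\tau^2P(v)$$
span an element $\xi(\alpha,\tau)\in G$, which depends continuously on $(\alpha,\tau)$. Lemma 2 gives a continuous and **bounded** choice of $v(\alpha,\tau)\in\mathcal E_{\xi(\alpha,\tau)}$.

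Therefore
$$s_\tau(\alpha)=s(\alpha)+\tau v(\alpha,\tau)$$
extends continuously to $\tau=0$, with $s_0=s$. For small $\tau$ it lies in the open set $U$. It satisfies $\Pi(s_\tau)=\Pi(s)$, and it is regular for $\tau>0$. If $s$ is regular on the boundary of the disc, this is a homotopy of pairs ending in the regular locus. ∎

## 7. Proofs of Theorem A, Corollary B and Theorem C

**Proof of Theorem A.** Let
$$S=\prod_{p\in E_0}\bigl((L_p\oplus L_p)\setminus0\bigr).$$
Evaluation $\Gamma_L\to S$ is a Serre fibration. For a subset $\Lambda\subset Y$, let $\Gamma_\Lambda\to\Lambda$ be its pullback under the map
$$\Lambda\to S,\qquad(a,y)\mapsto(a(p))_{p\in E_0}.$$
The fibre of $\Gamma_\Lambda$ over $(a,y)$ is $\Gamma_a$.

The map $s\mapsto(\Pi(s),s)$ from $\Pi^{-1}(\Lambda)\cap U^{\rm reg}$ to $\Gamma_\Lambda$ is a map of microfibrations over $\Lambda$. It is $k$-connected on fibres by Propositions 6 and 7. So it is $k$-connected by Lemma 1. Proposition 8 then shows that $\Pi^{-1}(\Lambda)\to\Gamma_\Lambda$ is $k$-connected.

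If $\Lambda\to S$ is a homotopy equivalence, then $\Gamma_\Lambda\to\Gamma_L$ is a weak equivalence. In that case
$$\Pi^{-1}(\Lambda)\to\Gamma_L\quad\text{is $k$-connected.}\tag{7}$$

We check this hypothesis for
$$\Lambda_{\mathcal M}=\{(a,y)\in Y:\operatorname{Re}y=0\},\qquad\Lambda_{\mathfrak f}=\{(a,y)\in Y:y=i\mathfrak f\},$$
where $\mathfrak f\in H^1(M;\mathbb R^3)$ vanishes around $E_0$. The first is a trivial real affine bundle over the set $J_{\mathbb R}$ of jets for which every $\operatorname{Res}_p\Phi(a)$ is real. The second is homeomorphic to the set $J_0$ of jets for which all these residues vanish.

At $p_j\in E_0$, choose a coordinate $z$ and a frame of $L$ whose square is $z^{-m_j}dz$. A jet is then a $\mathbb C^2$-valued polynomial $a_j(z)$ of degree less than $m_j$. The residue is the coefficient of $z^{m_j-1}$ in $\Phi(a_j(z))$. The deformation
$$a_j(z)\longmapsto a_j(\tau z),\qquad0\le\tau\le1,$$
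fixes $a_j(0)$ and multiplies the residue by $\tau^{m_j-1}$. Since $m_j\ge2$, it deformation retracts both $J_{\mathbb R}$ and $J_0$ onto the set of all nonzero constant jets, which is $S$.

So (7) holds in both cases. Dividing by $\pm1$ and taking the union over $L$ in (1) proves the theorem. The case $\mathfrak f=0$ gives $\mathcal N(X,D)$. ∎

**Proof of Corollary B.** Theorem A applies with $k=1$. Together with (1), it shows that the components of both $\mathcal M(X,D)$ and $\mathcal N(X,D)$ correspond to the square roots $L$. This gives the count in part 1, and part 2.

Injective linear maps from a Euclidean plane to $\mathbb R^3$ deformation retract canonically to conformal ones. So a regular homotopy between two of our surfaces gives a homotopy of their null forms over $M$. Their lifting obstructions therefore agree in $H^1(M;\mathbb Z/2)$. The restriction map $H^1(X;\mathbb Z/2)\to H^1(M;\mathbb Z/2)$ is injective, so the two surfaces have the same $L$. The converse is clear.

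Part 3 follows from (2) and the splitting $\Sigma X\simeq S^3\vee\bigvee^{2g}S^2$ of the suspension of $X$. ∎

**Proof of Theorem C.** Let $\mathcal T$ be the Teichmüller space of genus $g$ curves with $r$ marked points, taken to be a point if $g=0$ and $r\le3$. Let $\widetilde{\mathfrak M}$ be the union of the spaces $\mathcal M(X,D)$ over $\mathcal T$, inside the vector bundle with fibres $H^0(K(D))^3$. The square roots of $K(D)$ form a trivial covering $\mathcal S\to\mathcal T$ with $2^{2g}$ sheets. By Corollary B, the natural continuous map $\widetilde{\mathfrak M}\to\mathcal S$ has nonempty path connected fibres.

This map has a local section near every point of $\mathcal S$. To see this, choose continuously varying coordinates and frames at $E_0$, as above, and let $a$ be a nonzero constant jet at each of these points. The affine spaces $V_a$ form a bundle, since $H^1(L')=0$, and $P$ maps them to $\mathbb C^b$. Proposition 7 gives a regular solution of $P=0$ in $U_a$. The implicit function theorem continues it to nearby curves.

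Consequently the path components of $\widetilde{\mathfrak M}$ correspond to the sheets of $\mathcal S$. Those of $\mathfrak M_g(m_1,\dots,m_r)$ correspond to the orbits of the pure mapping class group on the sheets. For $g=0$ there is only one sheet, so let $g\ge1$.

If all $m_j$ are even, then $L\mapsto L(-D/2)$ identifies the sheets equivariantly with the spin structures of $X$. These form two orbits, distinguished by parity [At].

If some $m_j$ is odd, move $p_j$ around a loop $\alpha$ avoiding the other marked points. By the Abel–Jacobi theorem, $K(D)$ traverses a loop of class $m_j\alpha$ in the Picard torus. Its square root therefore changes by the half-period $m_j\alpha/2$. All points of order two arise in this way, so there is one orbit. ∎

## 8. Proof of Theorem D

Let $\mathbf A\subset\mathbb C^n\setminus0$ be the punctured null quadric. Let $\mathscr O$ be the space of nowhere vanishing holomorphic null 1-forms on $M$, with a metric inducing the compact-open topology. Let $\mathscr A\subset\mathscr O$ consist of the forms that are meromorphic on $X$.

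The map $u\mapsto\partial u$ is a weak equivalence from the first space in Theorem D to $\mathscr A$ [AFL, Theorem 1.1]. It is also a weak equivalence from the second space to $\mathscr O$ [FL, Theorem 1.2]. As observed in [AFL], it remains to prove that $\mathscr A\to\mathscr O$ is a weak equivalence.

Dividing by a nowhere vanishing holomorphic 1-form identifies $\mathscr O$ with the space of holomorphic maps $M\to\mathbf A$. We use two known facts:

- $\mathscr O$ is an absolute neighbourhood retract [Lá, Theorem 9];
- every path component of $\mathscr O$ meets $\mathscr A$, by [AFL, §2] and the Oka principle.

We also need a form of Forstnerič's algebraic homotopy approximation theorem; compare [AFL, §2].

**Lemma 9.** *Let $Q$ be a compact metric space, and let $f:Q\times[0,1]\to\mathscr O$ be continuous with $f(Q\times0)\subset\mathscr A$. Then $f$ is a uniform limit of continuous maps into $\mathscr A$ that agree with $f$ on $Q\times0$.*

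*Proof.* The semisimple Lie algebra $\mathfrak{so}(n,\mathbb C)$ has a basis of nilpotent matrices $N_1,\dots,N_q$. The map
$$\Theta(w)=e^{w_1N_1}\cdots e^{w_qN_q}$$
is polynomial, and its values preserve $\mathbf A$.

Fix a large holomorphically convex compact set $\Omega\subset M$. Near $\Omega$ there are holomorphic $\mathbb C^n$-valued maps $\psi(x,t)$, continuous in $(x,t)$, with $\psi\cdot f=1$. Indeed, Bézout's identity provides them locally in the parameters, and they can be patched by a partition of unity.

For $v\in T_f\mathbf A$, the skew matrix $v\psi^{\mathsf T}-\psi v^{\mathsf T}$ sends $f$ to $v$. This gives a right inverse to the derivative of $w\mapsto\Theta(w)f$ at $0$. It is holomorphic near $\Omega$ and continuous in the parameters.

Apply the inverse function theorem on each interval of a fine partition of $[0,1]$. Near $\Omega$ we obtain
$$f(x,t)=\Theta(w^{(N)}(x,t))\cdots\Theta(w^{(1)}(x,t))\,f(x,0).$$
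Here the $w^{(j)}$ are holomorphic maps to $\mathbb C^q$, continuous in $(x,t)$ and zero at $t=0$. By Runge's theorem and a partition of unity in the parameters, approximate them on $\Omega$ by continuous families of regular maps $M\to\mathbb C^q$ that vanish at $t=0$. Substituting these in the formula gives the required approximation. ∎

Let $f:\mathbb D^i\to\mathscr O$ be continuous. Since $\mathscr O$ is an absolute neighbourhood retract, there are numbers $\delta_j>0$ such that every map $\delta_j$-close to $f$ is homotopic to $f$ through maps $2^{-j}$-close to $f$; see [Hu, Chapter IV, §1].

The map $f$ is homotopic to a constant map into $\mathscr A$. So Lemma 9 gives $f_1:\mathbb D^i\to\mathscr A$ that is $\delta_1$-close to $f$.

Given $f_j:\mathbb D^i\to\mathscr A$ that is $\delta_j$-close to $f$, apply Lemma 9 to the small homotopy from $f_j$ to $f$. We get a homotopy in $\mathscr A$ that stays $2^{1-j}$-close to $f$ and runs from $f_j$ to a map $f_{j+1}$ that is $\delta_{j+1}$-close to $f$.

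Concatenating all these homotopies gives a continuous family $h_t$, $0\le t\le1$, with $h_0=f$ and $h_t(\mathbb D^i)\subset\mathscr A$ for every $t>0$. If $f(\partial\mathbb D^i)\subset\mathscr A$, this is a homotopy of pairs into $\mathscr A$. Hence $\mathscr A\to\mathscr O$ is a weak homotopy equivalence. ∎
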